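\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Gss}{G^{\rm ss}}
\newcommand{\inv}{^{-1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\hX}{{\widehat X}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
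\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Finiteness of spherical Fano varieties: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A.~and L.~Borisov showed that toric Fano varieties of given dimension
with $\epsilon$-log terminal singularities are finite in number
\cite{Borisovs}. V.~Alexeev and M.~Brion extended this to all spherical
varieties \cite{AB}. Their proof draws on the theory of spherical
embeddings and on a deep rigidity theorem for spherical subgroups.

We give a proof which needs neither. It works directly with the vector
fields of the group action. Their wedge products are anticanonical
sections, and these reduce boundedness to the same statement on lattice
polytopes as in the toric case (Section~\ref{sec:main}).

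To pass from boundedness to finiteness, we show in
Section~\ref{sec:orbits}, by a short computation in a cotangent bundle,
that spherical orbits in a module have no moduli.

\section{Boundedness theorems}

The base field $k$ is algebraically closed of characteristic $0$. A
\emph{Fano variety} is a normal projective variety $X$ with $-K_X$
$\bQ$-Cartier and ample.

\begin{definition}
  Let $F$ be a prime divisor on a smooth variety birational to $X$. Let
  $dK_X$ be Cartier, with local generator $\eta$ at the center of $F$.
  The \emph{log discrepancy} of $F$ is $b(F)=1+\ord_F(\eta)/d$. One calls
  $X$ \emph{$\epsilon$-lt} if $b(F)>\epsilon$ for the exceptional
  divisors of a log resolution.
\end{definition}

We use this only through its standard consequence that
$b(F)\ge\min(\epsilon,1)$ for every $F$.

\begin{definition}
  A normal variety with an action of a connected reductive group is
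  \emph{spherical} if a Borel subgroup has a dense orbit in it.
\end{definition}

The earlier work closest to ours is the following.
\begin{enumerate}
\item The proof in \cite{AB} uses colored fans, the description of ample
  and canonical divisors in terms of them, toroidal resolutions, a bound
  of Akhiezer, Hensley's theorem \cite{Hensley}, and the finiteness up to
  conjugacy of self-normalizing spherical subgroups \cite{AB_Moduli}. The
  last result rests on a vanishing theorem of Knop \cite{Knop_HC}. The
  generic stabilizer is then reconstructed from its normalizer.
\item Birkar \cite{Birkar} proved, using the minimal model program and
  complements, that all $\epsilon$-lt Fano varieties of given dimension
  are bounded. Finiteness in the spherical case still requires a rigidity
  statement.
\item Rigidity can also be obtained from Losev's uniqueness theorem
  \cite{Losev}, which uses classification results, or from the
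  computation by Avdeev and Cupit-Foutou \cite{ACF} of tangent spaces to
  the moduli schemes of \cite{AB_Moduli}.
\end{enumerate}

None of these results is assumed here. Apart from textbook facts,
everything we need is proved below, including three known statements:
Lemma~\ref{lem:local}, Theorem~\ref{thm:Hensley} and
Lemma~\ref{lem:dense}. From \cite{AB} we take the polytope $Q$, and the
idea that a very short lattice vector must, by integrality, define an
invariant valuation. The new steps are Lemma~\ref{lem:exponents}, which
makes this idea work with no knowledge of the stabilizer, and
Lemma~\ref{lem:transversal}, which replaces the vanishing theorem.

\section{Recall of local structure}
\label{sec:local}

Let $G$ be a connected reductive group, and $B=TU$ a Borel subgroup with
maximal torus $T$ and unipotent radical $U$. Gothic letters denote Lie
algebras. The group acts on functions by $(gf)(x)=f(g\inv x)$, so each
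$\xi\in\fg$ acts as a vector field.

Let $Y$ be a smooth irreducible $G$-variety. Let $s$ be a $B$-eigensection
of weight $\kappa$ of a $G$-linearized line bundle, and assume that
$O=\{s\ne0\}$ is a single $B$-orbit. The stabilizer of the line $ks$ is a
parabolic subgroup $P=P^u\rtimes L$, where the roots of $L\supseteq T$ are
those orthogonal to $\kappa$. We view $\kappa$ as an element of $\fg^*$
vanishing on all root spaces; its stabilizer in $\fg$ is $\fl$. Let
$Y'\supseteq O$ be the open set where all the functions $\xi s/s$,
$\xi\in\fg$, are regular, and put
$$
\psi:Y'\to\fg^*,\quad \psi(y)(\xi)=\frac{\xi s}{s}(y),
\qquad \Sigma=\psi\inv(\kappa),\qquad A=\Sigma\cap O.
$$
The next lemma is the local structure theorem of Brion, Luna and Vust
\cite{BLV}. The proof by means of $\psi$ is Knop's
\cite{Knop_Asymptotic}.

\begin{lemma}\label{lem:local}
  \begin{enumerate}
  \item The map $p\mapsto p\kappa$ identifies $P^u$ with the affine space
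    $\kappa+\fp^\perp$. The action map $P^u\times\Sigma\to Y'$ is an
    isomorphism, under which $\psi$ becomes the first projection.
  \item $A$ is a single $T$-orbit, and $[L,L]$ acts trivially on it.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The group $P^u$ preserves $\kappa+\fp^\perp$, which has dimension
  $\dim P^u$. The orbit of $\kappa$ is free, and it is closed since $P^u$
  is unipotent. So it is the whole space. The rest follows because $\psi$
  is $P$-equivariant with values in $\kappa+\fp^\perp$.

  (2) By (1), $A$ is $L$-stable and is one orbit of the solvable group
  $B\cap L$; in particular it is affine. A highest weight vector of the
  $L$-module $k[A]$ vanishes nowhere, so its inverse is a highest weight
  vector too. Its weight is therefore orthogonal to the roots of $L$.
  Hence $[L,L]$ acts trivially on $k[A]$, and $T$ is transitive on $A$.
\end{proof}

A choice of base point makes $A$ a quotient torus of $T$. Let $r$ be its
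dimension, $M$ its character group, viewed as a group of weights of $T$,
and $N=\Hom(M,\bZ)$. For $m\in M$ let $\chi^m$ be the monomial on $A$ of
$T$-weight $m$. Then
\begin{equation}\label{eq:expansion}
  O=P^u\times A,\qquad k[O]=\bigoplus_{m\in M}k[P^u]\,\chi^m .
\end{equation}
Translations of the factor $A$ commute with $B$, so every summand is
$B$-stable. Up to scalars, the $\chi^m$ are all the $B$-eigenvectors in
$k(Y)$.

\section{Finiteness of lattice polytopes}

The toric case amounts to the following theorem \cite{Hensley,Borisovs},
in which $Q^0$ stands for the interior of $Q$. The proof is a version of
the compactness argument sketched by A.~Borisov \cite{Borisov_Survey}; see
also \cite{Lawrence}.

\begin{theorem}[Hensley]\label{thm:Hensley}
  Fix $r$ and $0<\delta\le1$. The lattice polytopes $Q\subset\bR^r$ with
  $\delta Q^0\cap\bZ^r=\{0\}$ form finitely many $\GL(r,\bZ)$-orbits.
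\end{theorem}

\begin{proof}
  Let $v_0$ be a vertex of $Q$. Since $0\in Q^0$, Carath\'eodory's theorem
  gives linearly independent vertices $v_1,\dots,v_r$ and a relation
  $$
  \sum_{i=0}^r\beta_iv_i=0,\qquad \beta_i\ge0,\qquad\sum_{i=0}^r\beta_i=1.
  $$
  We claim that $\beta_0\ge c$ for some $c=c(r,\delta)\in(0,1]$.
  Otherwise, along a sequence of examples, $\beta$ tends to a limit $b$
  with $b_0=0$. By Dirichlet's theorem there are integers $q\ge1$ and
  $p_i$ with $|qb_i-p_i|<\delta b_i/2$ whenever $b_i>0$. These $p_i$ are
  positive. Put $p_i=0$ when $b_i=0$. Far enough in the sequence, the
  numbers $t_i=(q+\delta/2)\beta_i-p_i$ are non-negative with sum less
  than $\delta$. So the lattice point
  $$
  -\sum_{i=1}^rp_iv_i=\sum_{i=0}^rt_iv_i
  $$
  lies in $\delta Q^0$. It is non-zero by linear independence, and this
  contradiction proves the claim.

  Since $-\beta_0v_0\in Q$, we get $cQ\subseteq Q\cap(-Q)$. Minkowski's
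  theorem for $\delta(Q\cap(-Q))$ now gives $\vol Q\le(2/c\delta)^r$.
  Choose $r$ vertices whose determinant has the largest absolute value
  $I$; then $I\le r!\vol Q$. In the basis they form, $Q$ lies in
  $[-1,1]^r$ by Cramer's rule, and the lattice lies between $\bZ^r$ and
  $\frac1I\bZ^r$. This leaves finitely many possibilities.
\end{proof}

\section{Finiteness of spherical Fanos}
\label{sec:main}

Our goal is the following result, Theorem 4.2 of \cite{AB}. The acting
group is allowed to vary.

\begin{theorem}\label{thm:main}
  Given $n$ and $\epsilon>0$, there are only finitely many isomorphism
  classes of spherical $\epsilon$-lt Fano varieties of dimension $n$.
\end{theorem}

Replacing $G$ by a finite cover of its image, we may assume that it acts
with finite kernel and that $G=\Gss\times C$, with $\Gss$ semisimple and
$C$ a torus. A general $T$-orbit then has dimension $\dim T$, so $G$ has
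rank at most $n$. Only finitely many groups remain, and we fix one.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We use Theorems~\ref{thm:bounded} and~\ref{thm:orbits} below. By the
  first, we may assume that $X$ is a $G$-subvariety of fixed degree which
  spans $\bP(V)$, where $V=V_1\oplus\dots\oplus V_\nu$ is a fixed sum of
  simple $\Gss$-modules. The action of $C$ on $V$ depends on $X$. By
  decomposing $V$ under $G$, we can arrange that $C$ acts through the
  torus $S=\bG_m^\nu$ which rescales the summands.

  Let $\hX\subseteq V$ be the cone over $X$, and let $x\in\hX$ lie over
  the open $B$-orbit. All components of $x$ are non-zero, and its orbit
  under $\Gss\times S$ is spherical. By Theorem~\ref{thm:orbits} there are
  finitely many such orbits. So, after translating $X$, we may assume that
  $x$ is fixed as well.

  Put $S_X=\{c\in S\mid cx\in\hX\}$. As $\hX=\overline{\bG_m Gx}$ and $S$
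  commutes with $G$, any $c\in S_X$ maps $\hX$ into itself, hence onto
  itself. Thus $S_X$ is the stabilizer of $\hX$ in $S$. It contains the
  scalars and the image of $C$, so
  $$
  \hX=\overline{\Gss S_X\,x}.
  $$
  A projective variety is cut out, as a set, by forms of degree at most
  $\deg X$ (use linear projections onto hypersurfaces). So the subgroup
  $S_X$ is cut out in $S$ by polynomials of degree at most $\deg X$. By
  linear independence of characters, it is determined once we know which
  monomials of degree at most $\deg X$ agree on it. Hence there are
  finitely many choices for $S_X$, and for $X$.
\end{proof}

\begin{theorem}\label{thm:bounded}
  Fix $G$, $n$ and $\epsilon$. Every spherical $\epsilon$-lt Fano
  $G$-variety $X$ of dimension $n$ has an equivariant embedding in some
  $\bP(V)$, spanning it, such that the $\Gss$-module $V$ and the degree of
  $X$ belong to a finite list.
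\end{theorem}

We first attach a polytope to $X$. Let $Y$ be the smooth locus of $X$, let
$O$ be the open $B$-orbit, and put
$$
R_d=H^0(X,-dK_X)=H^0\bigl(Y,(\textstyle\bigwedge^nT_Y)^{\otimes d}\bigr).
$$
The wedge product of vector fields is a $G$-map $\bigwedge^n\fg\to R_1$.
The image of $\bigwedge^n\fb$ is non-zero; let $s$ be a $B$-eigenvector in
it (compare \cite{Brion_CurvesDivs}). Its weight $\kappa$ is a weight of
$\bigwedge^n\fb$, so we may assume that $\kappa$ is fixed. The section $s$
has no zero on $O$. It vanishes on $Y\setminus O$, where the $B$-orbits
have dimension less than $n$. So Section~\ref{sec:local} applies, and we
use its notation.

Let $y_j$ be affine coordinates on $P^u=\kappa+\fp^\perp$ of the form
$\xi s/s$, and let $z_1,\dots,z_r$ be the monomials given by any basis of
$M$. Let $\xi_1,\dots,\xi_n\in\fb$ consist of a basis of $\fp^u$ and of
lifts to $\ft$ of a basis of the Lie algebra of $A$. Up to non-zero
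constants,
\begin{equation}\label{eq:s}
  s=\xi_1\wedge\dots\wedge\xi_n
  =\partial_{y_1}\wedge\dots\wedge\partial_{y_{n-r}}\wedge
  z_1\partial_{z_1}\wedge\dots\wedge z_r\partial_{z_r}.
\end{equation}
Indeed, the three sections have no zero on $O$ and are invariant under
translations of $A$. Their ratios are thus units on the affine space
$P^u$.

Let $D_i$ be the prime divisors in $X\setminus O$. Put
$a_i=\ord_{D_i}s\ge1$, and define $v_i\in N$ by
$\langle m,v_i\rangle=\ord_{D_i}\chi^m$. Let $Q\subset N_\bR$ be the convex
hull of the points $v_i/a_i$, and let
$$
\Delta=\{m\in M_\bR\mid\langle m,u\rangle\ge-1\text{ for all }u\in Q\}.
$$
Comparing orders along the $D_i$, we see that the highest weight vectors
of $R_d$ are the multiples of
\begin{equation}\label{eq:hw}
  \chi^ms^d,\qquad m\in d\Delta\cap M.
\end{equation}
Since $R_1$ is finite-dimensional, the rational polyhedron $\Delta\ni0$ is
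bounded. So $Q$ and $\Delta$ are dual polytopes, each with $0$ in its
interior.

To apply Theorem~\ref{thm:Hensley}, we must bound the denominators of $Q$
and exclude short lattice vectors.

\begin{lemma}\label{lem:denominators}
  One has $a_i\le\dim\bigwedge^n\fg$ for all $i$.
\end{lemma}

\begin{proof}
  Suppose that some $\xi\in\fg$ is not tangent to $D_i$. By the Leibniz
  rule, $\xi$ lowers any positive order of vanishing along $D_i$ by
  exactly one. So $s,\xi s,\dots,\xi^{a_i}s$ are linearly independent, and
  they lie in the image of $\bigwedge^n\fg$.

  If every $\xi$ is tangent to $D_i$, then every $\xi s/s$ is regular along
  $D_i$, so $D_i$ meets $Y'=P^u\times\Sigma$. Here $\Sigma$ is a smooth
  toric variety with torus $A$, and
  $z_1\partial_{z_1}\wedge\dots\wedge z_r\partial_{z_r}$ has simple zeros
  along its boundary divisors. So $a_i=1$ by (\ref{eq:s}).
\end{proof}

Now consider the $B$-stable space of functions
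$$
W=\{\omega/s\mid\omega\in\textstyle\bigwedge^n\fg\}\subset k[O].
$$
It contains $1$ and all $\xi s/s$, in particular the $y_j$. By
(\ref{eq:s}) and Cramer's rule, the vector field of any $\xi\in\fg$ can be
written on $O$ as
\begin{equation}\label{eq:Cramer}
  \xi=c_1\xi_1+\dots+c_n\xi_n\qquad\text{with }c_j\in W.
\end{equation}

\begin{lemma}\label{lem:exponents}
  There is an integer $e\ge1$, depending only on $G$, $n$ and $\kappa$,
  such that $m\in e\Delta$ whenever $\chi^m$ occurs in the expansion
  \textup{(\ref{eq:expansion})} of an element of $W$.
\end{lemma}

\begin{proof}
  The matrix entries of $P^u$ acting on $\bigwedge^n\fg$ are polynomials
  on $\kappa+\fp^\perp$. Take $e$ larger than their degrees.

  Let $\chi^m$ occur in $f=\omega/s$. After translating $f$ by $P^u$, we
  may assume that its coefficient is non-zero at $1\in P^u$. Define
  $f_0\in k[O]$ by $f_0(pa)=f(a)$ for $p\in P^u$, $a\in A$. It is a linear
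  combination of monomials with constant coefficients, and $\chi^m$ is one
  of them. Write $p\,\omega=\sum h_j(p)\,\omega_j$ in a basis of
  $\bigwedge^n\fg$. Since $P^u$ fixes $s$,
  $$
  f_0(pa)=(pf)(pa)=\sum_j h_j(p)\,\frac{\omega_j}{s}(pa).
  $$
  Each $h_j$ is a polynomial of degree less than $e$ in the coordinates of
  $P^u$, which belong to $W$. So $f_0$ is a polynomial of degree at most
  $e$ in elements of $W$, and $f_0s^e\in R_e$. As $R_e$ is $T$-stable, it
  contains $\chi^ms^e$. Hence $m\in e\Delta$.
\end{proof}

\begin{lemma}\label{lem:short}
  Let $\delta=\min(\epsilon,1/e)$. Then $\delta Q^0\cap N=\{0\}$.
\end{lemma}

\begin{proof}
  Otherwise some primitive $u\in N$ lies in $hQ$ with $0<h<\delta$. Then
  $\langle m,u\rangle\ge-h$ on $\Delta$. Consider the valuation of $k(X)$
  given, in terms of (\ref{eq:expansion}), by
  $$
  w\Bigl(\sum f_m\chi^m\Bigr)=\min\{\langle m,u\rangle\mid f_m\ne0\}.
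  $$
  For a suitable basis of $M$, it is the order along the divisor
  $F=\{z_1=0\}$ of $P^u\times\bA^1\times\bG_m^{r-1}\supset O$. By
  (\ref{eq:s}), $s$ has a simple zero along $F$.

  If $\chi^m$ occurs in an element of $W$, then
  $\langle m,u\rangle\ge-eh>-1$ by Lemma~\ref{lem:exponents}. This number
  is an integer, so $w\ge0$ on $W$. The fields $\xi_j$ preserve each
  summand of (\ref{eq:expansion}). Therefore (\ref{eq:Cramer}) gives
  $w(\xi f)\ge w(f)$ for all $\xi\in\fg$ and $f\in k[O]$. Since
  $$
  \xi(fs^d)=\Bigl(\xi f+d\cdot f\,\frac{\xi s}{s}\Bigr)s^d,
  $$
  the sections $fs^d\in R_d$ with $w(f)\ge-dh$ form a $\fg$-submodule. It
  contains the highest weight vectors (\ref{eq:hw}), so it is all of
  $R_d$.

  Take $d$ with $-dK_X$ very ample, and a section $fs^d$ which generates
  $\cO(-dK_X)$ at the center of $F$. Its inverse generates $\cO(dK_X)$
  there, and has order $-w(f)-d$ along $F$. So
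  $b(F)=-w(f)/d\le h<\min(\epsilon,1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
  Let $a=(\dim\bigwedge^n\fg)!$. By Lemmas~\ref{lem:denominators}
  and~\ref{lem:short}, Theorem~\ref{thm:Hensley} applies to $aQ$ with the
  constant $\delta/a$. So the pair $(M,\Delta)$ has finitely many
  isomorphism types, and we fix one.

  The weights $d\kappa+m$ of the vectors (\ref{eq:hw}) are dominant. Hence
  $\langle m,\alpha^\vee\rangle\ge-\langle\kappa,\alpha^\vee\rangle$ on
  $\Delta$ for every simple coroot $\alpha^\vee$. In other words,
  $\alpha^\vee|_M$ is one of the finitely many lattice points of
  $\langle\kappa,\alpha^\vee\rangle Q$. Fix these restrictions too. Then
  (\ref{eq:hw}) determines every $R_d$ as a $\Gss$-module.

  By Gordan's lemma there is $l\ge1$, depending only on $(M,\Delta)$, such
  that for all $d$ each point of $dl\Delta\cap M$ is a sum of $d$ points
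  of $l\Delta\cap M$. The subalgebra of $\bigoplus_dR_{dl}$ generated by
  $R_l$ is $G$-stable and contains all highest weight vectors, so it is
  the whole algebra. As $-K_X$ is ample, $X$ embeds in $\bP(V)$ for
  $V=R_l^*$. Its Hilbert function $d\mapsto\dim R_{dl}$, and hence its
  degree, is determined by the data we have fixed.
\end{proof}

\begin{remark}
  The equivariant refinement \cite[Theorem 4.7]{AB} follows as well. For
  fixed $G$ we have $n\le\dim B$, and the proof of Theorem~\ref{thm:main}
  leaves finitely many $X$ as varieties with an action of
  $\Gss\times S_X$. By (\ref{eq:hw}) the $G$-module $V$ is
  multiplicity-free, so $\Aut^G(X)=S_X/\bG_m$. If $C\to\Aut^G(X)^0$ is
  required to be an isomorphism, the action of $C$ is therefore determined
  up to $\Aut C$.
\end{remark}

\section{Finiteness of spherical orbits}
\label{sec:orbits}

In this section $G$ is any connected reductive group and $V$ is a
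finite-dimensional $G$-module. The following statement is a case of the
finiteness theorem of \cite{AB_Moduli}; we prove it directly.

\begin{theorem}\label{thm:orbits}
  Let $V=V_1\oplus\dots\oplus V_\nu$ with $V_j$ simple, and assume that
  the image of $G$ contains the torus $S$ which rescales the summands.
  Then $\prod_j(V_j\setminus\{0\})$ contains only finitely many spherical
  $G$-orbits.
\end{theorem}

\begin{proof}
  The union of these orbits is $G\cdot\{z\mid\fb z=\fg z\}$, a
  constructible set. Split it into finitely many irreducible, locally
  closed, $G$-stable pieces with constant orbit dimension. If the theorem
  fails, one piece contains an irreducible curve lying in no orbit. The
  translates of this curve are dense in an irreducible subvariety $Z$ of
  that piece, whose orbits have codimension one. By Rosenlicht's theorem,
  $Z$ has a non-constant invariant rational function $t$. Passing to a
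  $G$-stable open subset, we may assume that $Z$ is smooth, $t$ is regular
  and $\dd t$ has no zero.

  By Lemma~\ref{lem:transversal} below, there is a point $z\in Z$ whose
  stabilizer $H$ fixes a vector of $T_zZ\subseteq V$ not tangent to $Gz$.
  But $G/H$ has a dense $B$-orbit, so $k[G/H]$ is multiplicity-free, that
  is, $\dim V_j^H\le1$. Hence $V^H$ is spanned by the components of $z$,
  and is the tangent space to $Sz\subseteq Gz$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:transversal}
  Let $Z\subseteq V$ be a smooth, irreducible, locally closed
  $G$-subvariety whose orbits are spherical of codimension one. Let $t$ be
  an invariant regular function such that $\dd t$ has no zero. Then for
  some $z\in Z$ there is a $G_z$-fixed vector $\theta\in T_zZ$ with
  $\dd t(\theta)\ne0$.
\end{lemma}

The proof uses a special case of Knop's density theorem for cotangent
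bundles \cite{Knop_Asymptotic}.

\begin{lemma}\label{lem:dense}
  Let $z\in V$ have stabilizer $H$, and let $Bz$ be open in $Gz$. Let
  $E\subseteq T_z^*(Gz)$ be spanned by the differentials of the rational
  $B$-eigenfunctions on $Gz$. Then $HE$ is dense in $T_z^*(Gz)$.
\end{lemma}

\begin{proof}
  Since $Gz$ is quasi-affine, the regular functions vanishing on
  $Gz\setminus Bz$ form a non-zero $B$-module. Apply
  Section~\ref{sec:local} to an eigenvector $s$ in it. We get
  $\dim Gz=\dim G/P+r$.

  Identify $T_z^*(Gz)$ with $\fh^\perp\subseteq\fg^*$. The covector
  $\dd\chi^m/\chi^m$ vanishes on $\fu$, restricts to $m$ on $\ft$, and is
  additive in $m$. So $E$ has dimension $r$ and restricts injectively to
  $\ft$. An invariant polynomial on $\fg^*$ takes the same value at an
  element of $\fu^\perp$ and at its component in $\ft^*$, which lies in
  the closure of its $T$-orbit. By Chevalley's restriction theorem, each
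  $G$-orbit in $\fg^*$ therefore meets $E$ in a finite set.

  Now $\psi(z)=(\dd s/s)_z$ lies in $E$. By Lemma~\ref{lem:local} it is
  $P$-conjugate to $\kappa$, so its stabilizer in $\fg$ is contained in
  $\fp$. Thus the fiber of $H\times E\to\fh^\perp$ over $\psi(z)$ has
  dimension at most $\dim(\fh\cap\fp)$. Since $\fh+\fp=\fg$, we conclude
  that
  $$
  \dim HE\ge\dim\fh+r-\dim(\fh\cap\fp)=\dim G/P+r=\dim Gz. \qedhere
  $$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transversal}]
  Choose a maximal family of $B$-eigenfunctions $f_1,\dots,f_r\in k[Z]$
  with linearly independent weights. Let $\cE\subseteq T^*Z$ be the
  closure of the set of covectors
  $$
  \sum_i\lambda_i\,\frac{\dd f_i}{f_i}(z),\qquad
  \lambda\in k^r,\quad (f_1\cdots f_r)(z)\ne0 .
  $$
  It is irreducible and $B$-stable. As $G/B$ is complete, $G\cE$ is
  closed. Let $\Gamma\subset T^*Z$ be the graph of $\dd t$; it is
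  $G$-stable.

  We claim that \emph{$t$ takes finitely many values on $\cE\cap\Gamma$}.
  (The computation is the familiar one for limits of graphs of
  $\lambda\,\dd\log f$; compare \cite{Kashiwara,Ginzburg}.) Choose
  $\zeta_1,\dots,\zeta_r\in\ft$ dual to the weights of the $f_i$. Then
  $\lambda_i$ is the value of the covector on the vector field $\zeta_i$.
  So $\lambda_i$ extends to a regular function on $T^*Z$, which vanishes
  on $\Gamma$ because $t$ is invariant. The tautological $1$-form $\tau$
  of $T^*Z$ restricts to $\sum\lambda_i\,\dd f_i/f_i$ on $\cE$, and to
  $\dd t$ on $\Gamma$.

  Since $\cE$ contains the zero section, it is not contained in $\Gamma$.
  Blow up $\cE$ along $\cE\cap\Gamma$ and normalize. Then $\cE\cap\Gamma$
  is the union of the images of finitely many prime divisors. Let $F$ be
  one of them, with local equation $\pi$ at a general point. There we can
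  write $\lambda_i=\pi\mu_i$ and $f_i=\pi^{n_i}u_i$, with $\mu_i$ regular
  and $u_i$ a unit. So
  $$
  \tau=\sum_i\mu_i\Bigl(n_i\,\dd\pi+\pi\,\frac{\dd u_i}{u_i}\Bigr),
  $$
  and this form pulls back to zero on $F$. But $F$ maps into $\Gamma$, so
  the same pull-back equals $\dd t$. Hence $t$ is constant on $F$, which
  proves the claim.

  As $G\cE\cap\Gamma=G(\cE\cap\Gamma)$, we can now choose $z\in Z$ such
  that $\dd t_z\notin G\cE$, no $f_i$ vanishes at $z$, and $Bz$ is open in
  $Gz$. Let $H$ and $E$ be as in Lemma~\ref{lem:dense}, and let
  $E'\subseteq T_z^*Z$ be the span of the $\dd f_i$. Any rational
  $B$-eigenfunction on $Gz$ is a ratio of two eigenfunctions in
  $k[\overline{Gz}]$, since its ideal of denominators is $B$-stable. These
  lift to eigenfunctions on $V$ by complete reducibility. So its weight is
  a rational combination of the weights of the $f_i$. It follows that $E'$
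  maps onto $E$.

  By Lemma~\ref{lem:dense}, the $H$-stable cone
  $\overline{HE'}\subseteq T_z^*Z$ has dimension at least $\dim Z-1$. It
  lies in $G\cE$, so it misses $\dd t_z$. Its components of maximal
  dimension therefore form a hypersurface, whose reduced equation $\Phi$
  is homogeneous and is an eigenvector of $H$. Since $H$ fixes $\dd t_z$
  and $\Phi(\dd t_z)\ne0$, the polynomial $\Phi$ is in fact $H$-invariant.
  Its differential at the point $\dd t_z$ is an $H$-fixed vector
  $\theta\in T_zZ$, and Euler's identity gives
  $\dd t(\theta)=\deg\Phi\cdot\Phi(\dd t_z)\ne0$.
\end{proof}

\begin{thebibliography}{Kno94b}

\bibitem[AB04]{AB}
V.~Alexeev and M.~Brion, \emph{Boundedness of spherical Fano varieties},
The Fano Conference, Univ. Torino, Turin, 2004, 69--80. Numbering as in
arXiv:math/0301196.

\bibitem[AB05]{AB_Moduli}
V.~Alexeev and M.~Brion, \emph{Moduli of affine schemes with reductive
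group action}, J. Algebraic Geom. \textbf{14} (2005), 83--117.

\bibitem[ACF18]{ACF}
R.~Avdeev and S.~Cupit-Foutou, \emph{New and old results on spherical
varieties via moduli theory}, Adv. Math. \textbf{328} (2018), 1299--1352.

\bibitem[Bir21]{Birkar}
C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano
varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem[Bor00]{Borisov_Survey}
A.~Borisov, \emph{Convex lattice polytopes and cones with few lattice
points inside, from a birational geometry viewpoint}, arXiv:math/0001109.

\bibitem[BB92]{Borisovs}
A.~Borisov and L.~Borisov, \emph{Singular toric Fano varieties}, Mat. Sb.
\textbf{183} (1992), no.~2, 134--141.

\bibitem[Bri97]{Brion_CurvesDivs}
M.~Brion, \emph{Curves and divisors in spherical varieties}, Algebraic
groups and Lie groups, Austral. Math. Soc. Lect. Ser. \textbf{9},
Cambridge Univ. Press, 1997, 21--34.

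\bibitem[BLV86]{BLV}
M.~Brion, D.~Luna and Th.~Vust, \emph{Espaces homog\`enes sph\'eriques},
Invent. Math. \textbf{84} (1986), 617--632.

\bibitem[Gin86]{Ginzburg}
V.~Ginzburg, \emph{Characteristic varieties and vanishing cycles}, Invent.
Math. \textbf{84} (1986), 327--402.

\bibitem[Hen83]{Hensley}
D.~Hensley, \emph{Lattice vertex polytopes with interior lattice points},
Pacific J. Math. \textbf{105} (1983), 183--191.

\bibitem[Kas76]{Kashiwara}
M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math.
\textbf{38} (1976), 33--53.

\bibitem[Kno94a]{Knop_Asymptotic}
F.~Knop, \emph{The asymptotic behavior of invariant collective motion},
Invent. Math. \textbf{116} (1994), 309--328.

\bibitem[Kno94b]{Knop_HC}
F.~Knop, \emph{A Harish-Chandra homomorphism for reductive group actions},
Ann. of Math. (2) \textbf{140} (1994), 253--288.

\bibitem[Law91]{Lawrence}
J.~Lawrence, \emph{Finite unions of closed subgroups of the
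$n$-dimensional torus}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci.
\textbf{4} (1991), 433--441.

\bibitem[Los09]{Losev}
I.~Losev, \emph{Proof of the Knop conjecture}, Ann. Inst. Fourier
\textbf{59} (2009), 1105--1134.

\end{thebibliography}

\end{document}
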